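\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{que}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\HH{\mathcal H}
\def\F{\mathcal F}
\def\Av{\mathsf A}
\def\Ent{\mathsf H}
\numberwithin{equation}{section}

\begin{document}

\title[Strictly ergodic models for subactions]{Strictly ergodic models for subactions of amenable groups and for commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Jewett--Krieger problem for subactions of amenable groups. Consider a free measure-preserving action of a countable amenable group and a countable family of subgroups, each acting ergodically. We construct one Cantor model on which all these subgroups are minimal and uniquely ergodic. The subgroups need not be normal or of finite index. The theorem also holds relative to a factor, and an action of entropy less than $\log k$ has such a model which is a subshift on $k+1$ symbols. In particular, countably many commuting ergodic transformations can be realized simultaneously as strictly ergodic homeomorphisms, and every free ergodic $\Z^d$-action has a model which is strictly ergodic for all its ergodic subgroups. Examples show that neither freeness nor countability can be dropped.
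\end{abstract}

\maketitle

\section{Basic notions and motivation}

\begin{defn}
Let a countably infinite group $G$ act by measure-preserving maps on a standard probability space $(X,\mu)$. A \emph{model} of this action is an isomorphic action by homeomorphisms of a compact metric space with an invariant Borel probability measure. For a family $\HH$ of subgroups of $G$, a topological $G$-system is \emph{$\HH$-strictly ergodic} if the action of each $H\in\HH$ is minimal and has only one invariant probability measure.
\end{defn}

Notice that an $\HH$-strictly ergodic model can exist only if every $H\in\HH$ is ergodic on $(X,\mu)$.

\medskip
For $G=\Z$ and $\HH=\{G\}$ this condition is sufficient, by the theorem of Jewett \cite{Je} and Krieger \cite{Kr}. Weiss \cite{W1} announced a version relative to a factor, together with an extension to a class of groups containing the abelian ones. For free actions of arbitrary amenable groups the theorem goes back to an unpublished manuscript of Rosenthal; see \cite{FH, W2} for proofs and history.

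These results concern the whole group, and strict ergodicity does not pass to ergodic subgroups of infinite index. For instance, let $S$ be a strictly ergodic homeomorphism with a nontrivial weakly mixing measure. Then $S\times\mathrm{id}$ and $\mathrm{id}\times S$ generate a strictly ergodic $\Z^2$-action. The map $S\times S$ is ergodic, yet it preserves the diagonal. One may hope that another model does better.

\begin{que}\label{q1}
Do two commuting ergodic transformations always have a common model in which both are strictly ergodic?
\end{que}

\begin{que}\label{q2}
Let an amenable group act freely, and let $\HH$ be a countable family of ergodic subgroups. Is there an $\HH$-strictly ergodic model?
\end{que}

We know of no previous answer even to Question \ref{q1}, although we cannot point to a printed statement of it. The closest results construct examples, with no prescribed measure-preserving action. Lima \cite{Li} built $\Z^d$-subshifts of positive entropy which are strictly ergodic for all subgroups of finite index. The problem of finding a free flow which is \emph{minimal} for each of countably many infinite subgroups was solved by Frisch, Seward and Zucker \cite{FSZ} for normal subgroups, and by Bernshteyn and Frisch \cite{BF} in general.

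We answer both questions positively. From now on, $G$ is a countably infinite amenable group with unit $e$, the action on $(X,\mu)$ is \emph{free} (almost every stabilizer is trivial), and $\HH$ is a nonempty countable family of subgroups, each ergodic on $(X,\mu)$. Thus $\mu$ is nonatomic and all members of $\HH$ are infinite.

\begin{thm}\label{main}
The action has an $\HH$-strictly ergodic model on the Cantor set. Moreover, let $(Y,\nu)$ be an $\HH$-strictly ergodic topological system and let $\phi:X\to Y$ be a measure-theoretic factor map. Then the model can be chosen so that $\phi$ becomes a continuous surjection.
\end{thm}

\begin{thm}\label{symb}
If the entropy of the action is less than $\log k$, where $k\in\N$, then it has an $\HH$-strictly ergodic model which is a subshift on $k+1$ symbols.
\end{thm}

The classical proofs replace bad names in a large tower by copies of a good one. In our situation there may be no good name to copy, because a typical name over a large F\o lner set can contain long atypical pieces of $H$-orbits. We will instead rewrite small random tiles, and the minimax theorem will tell us where to do it. The randomness is then removed by the Lov\'asz Local Lemma. Each new modification is applied \emph{before} all the earlier ones, so it cannot spoil their effect.

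Several tools are borrowed. The separating layers of Section \ref{s2} come from the asymptotic separation index of \cite{CJ}. The idea of constructing flows through continuous maps on a noncompact space of such layers is due to Bernshteyn and Frisch \cite{BF}. Section \ref{s3} combines the two-round Local Lemma of Bernshteyn and Weilacher \cite{BW} with a concentration argument like that in \cite{Be}. We prove the versions that we need.

\medskip
For a finite set $F\subset G$ and a function $f$ on a $G$-space we write
$$
\Av_Ff(\zeta)=\frac1{|F|}\sum_{h\in F}f(h\zeta).
$$
Subgroups of $G$ are amenable, so the following is standard.

\begin{fact}\label{ox}
Let $H\le G$ act on a compact metric space, let $(F_j)$ be a left F\o lner sequence in $H$, and let $g$ be continuous. If $\int g\,d\rho<c$ for all $H$-invariant probability measures $\rho$, then $\Av_{F_j}g<c$ everywhere, for all large $j$. If there is only one such $\rho$ and it has full support, then the action of $H$ is minimal.
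\end{fact}

\section{Arrays and their corrections}\label{s2}

We begin by reducing Theorem \ref{main} to zero-dimensional $Y$. Take a countable $G$-invariant algebra of subsets of $Y$ with $\nu$-null boundaries, containing a base of the topology. Let $Y'$ be the Stone space of this algebra modulo null sets. Since $\nu$ has full support, $C(Y)$ embeds in $C(Y')$. This gives a topological factor map $Y'\to Y$ which is a measure-theoretic isomorphism. The indicator of any set from the algebra lies between two continuous functions with arbitrarily close integrals. Hence its F\o lner averages along any $H\in\HH$ converge uniformly to a constant, and $Y'$ is $\HH$-strictly ergodic. So we assume that $Y$ is zero-dimensional. For the absolute statement, $Y$ is a point.

\medskip
On functions defined on $G$, the group acts by the shift $(g\omega)(z)=\omega(zg)$. An \emph{array} is a sequence $\omega=(a_n,s_n)_{n\ge1}$ with $a_n,s_n\in\{0,1\}^G$. The pair $(a_n,s_n)$ is its $n$th \emph{layer}, and $\omega(z)$ denotes the contents of all layers at the site $z\in G$. The arrays form a compact zero-dimensional $G$-space $M$. We put $Z=M\times Y$ and write its points as $\zeta=(\omega,y)$.

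Fix finite symmetric sets $e\in K_1\subset K_2\subset\cdots$ with union $G$. A \emph{$K$-path} is a sequence of distinct sites with $z_{i+1}\in Kz_i$.

\begin{defn}\label{omega}
We denote by $\Omega$ the set of arrays such that
\begin{enumerate}
\item for every $n$, the function $s_n$ is not constant on any infinite $K_n$-path;
\item for any sites $z\ne z'$, we have $a_n(z)\ne a_n(z')$ for infinitely many $n$.
\end{enumerate}
\end{defn}

The set $\Omega$ is Borel and invariant, and we give it the subspace topology. Condition (1) says that both level sets of $s_n$ have finite $K_n$-connected components. By (2), each $\omega\in\Omega$ orders $G$ linearly, through the lexicographic order of the sequences $(a_n(z))_n$. On a fixed finite set this order depends on $\omega$ in a locally constant way.

Let $(B_n)$ list a countable algebra of Borel sets separating the points of $X$, with every set repeated infinitely often.

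\begin{lem}\label{embed}
There is a measurable equivariant map $\iota:X\to\Omega$, defined almost everywhere, such that $\iota(x)$ has $a_n(z)=\mathbf 1_{B_n}(zx)$.
\end{lem}

\begin{proof}
Condition (2) follows from freeness. To define $s_n$, put $K=K_n$. By the Ornstein--Weiss theorem \cite{OW}, the orbit relation is, off a null set, the increasing union of Borel equivalence relations $E_j$ with finite classes. Let $L_0(x)$ be the least $j$ such that $Kx$ lies in the $E_j$-class of $x$. After passing to a subsequence of $(E_j)$ we have $\mu\{L_0>j\}\le(2|K|)^{-j}$. By the Borel--Cantelli Lemma,
$$
L(x)=\sup\{L_0(gx)-i:\ i\ge0,\ g\in K^i\}
$$
is finite almost everywhere. Moreover, $L\ge L_0$ and $|L(kx)-L(x)|\le1$ for $k\in K$.

Let $s_n(z)$ be the parity of $L(zx)$. On a $K$-path where the parity is constant, $L(zx)$ has a constant value $j$. The corresponding points $zx$ are distinct and lie in one $E_j$-class, so the path is finite.
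\end{proof}

\begin{defn}
A \emph{correction} is a continuous equivariant map $\Phi:\Omega\times Y\to\Omega\times Y$ which, for some $N$, changes neither $y$ nor the layers with indices above $N$. Its \emph{size}, with respect to a $G$-invariant probability measure $\lambda$ on $\Omega\times Y$, is the measure of the set where $\Phi$ changes $\omega(e)$.
\end{defn}

Clearly, a composition of corrections is a correction.

\begin{lem}\label{stab}
Fix $\lambda$, a continuous finite-valued function $u$ on $\Omega\times Y$, and $\delta>0$. Then $\lambda\{u\circ\Phi\ne u\}<\delta$ for every correction $\Phi$ of sufficiently small size.
\end{lem}

\begin{proof}
Take a fine enough clopen partition of $Z$. Then the atoms on whose intersection with $\Omega\times Y$ the function $u$ is constant have total measure above $1-\delta/2$. The atom containing $(\omega,y)$ is determined by $y$ and by $\omega|_L$, for some finite $L\subset G$. A correction of size less than $\delta/(2|L|)$ changes $\omega|_L$ with probability less than $\delta/2$.
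\end{proof}

The next statement is the core of the paper. It is proved in Sections \ref{s3} and \ref{s4}.

\begin{thm}\label{corr}
Let $H\in\HH$ and let $\lambda$ be a $G$-invariant, $H$-ergodic probability measure on $\Omega\times Y$. Let $f$ be a bounded continuous real function on $\Omega\times Y$ and let $\epsilon>0$. Then there are a correction $\Phi$ of size less than $\epsilon$ and a finite set $F\subset H$ such that
$$
(\Av_Ff)(\Phi\zeta)<\int f\,d\lambda+\epsilon\qquad\text{for every }\zeta\in\Omega\times Y.
$$
\end{thm}

Let us first see how it yields the model.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda$ be the image of $\mu$ under $(\iota,\phi)$. Fix a countable dense subset of $C(Z)$. Let $(H_k,f_k)$ run through all pairs consisting of a member of $\HH$ and a function from this subset, each pair occurring infinitely often.

Put $\Psi_0=\mathrm{id}$. Given the correction $\Psi_{k-1}$, apply Theorem \ref{corr} to $H_k$ and $f_k\circ\Psi_{k-1}$, with some $\epsilon<2^{-k}$. This produces $\Phi_k$ and $F_k\subset H_k$. We let $\Psi_k=\Psi_{k-1}\circ\Phi_k$. By equivariance and by continuity of $f_k$,
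\begin{equation}\label{hard}
\Av_{F_k}f_k\le\int f_k\circ\Psi_{k-1}\,d\lambda+2^{-k}\quad\text{on }Z_k=\overline{\Psi_k(\Omega\times Y)},
\end{equation}
where the closure is taken in $Z$. Because of the order of composition, the sets $Z_k$ decrease.

The value of $\Psi_{k-1}\zeta$ at the site $e$ consists of finitely many bits depending continuously on $\zeta$, and of bits copied from $\omega(e)$. So Lemma \ref{stab} allows us to choose $\epsilon$ in such a way that
\begin{equation}\label{cauchy}
\lambda\{\zeta:\ \Psi_k\zeta\text{ and }\Psi_{k-1}\zeta\text{ differ at }e\}<2^{-k}.
\end{equation}
Then, almost surely, $\Psi_k\zeta$ stabilizes at every site. Let $\Psi$ be the limit map, let $\hat\mu=\Psi_*\lambda$, and let $\hat X$ be the support of $\hat\mu$. We have $\hat X\subset Z_k$ for all $k$.

Let $\rho$ be an $H$-invariant probability measure on $\hat X$, where $H\in\HH$. Integrate \eqref{hard} and pass to the limit along those $k$ for which $(H_k,f_k)=(H,f)$. We obtain $\int f\,d\rho\le\int f\,d\hat\mu$ for a dense set of functions $f$, so $\rho=\hat\mu$. By Fact \ref{ox}, $\hat X$ is $\HH$-strictly ergodic.

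It remains to check that $x\mapsto\Psi(\iota x,\phi x)$ is an isomorphism. Take a set $B$ from our algebra and any $k$. Choose $n$ with $B_n=B$ so large that $\Psi_k$ does not change the $n$th layer. By \eqref{cauchy}, the bit $a_n(e)$ of $\Psi(\iota x,\phi x)$ equals $\mathbf 1_B(x)$ outside a set of measure $2^{-k}$. As $k$ is arbitrary, $B$ is measurable with respect to our map, modulo null sets, as required.

In this model $\phi$ is the projection onto $Y$, which is surjective because $\nu$ has full support. Finally, $\hat X$ is zero-dimensional and is the support of a nonatomic measure, so it is a Cantor set.
\end{proof}

\section{Continuous substitutes for random labels}\label{s3}

Let $\Lambda$ be a finite set and equip $\Lambda^G$ with the uniform product measure $\mathbb P$. For a function $u$ on $Z\times\Lambda^G$, we put $\bar u(\zeta)=\int u(\zeta,r)\,d\mathbb P(r)$. The group acts diagonally on $Z\times\Lambda^G$.

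We use two classical facts about finitely many independent variables.
\begin{itemize}
\item \emph{McDiarmid's inequality} \cite{Mc}: if changing the $i$th variable changes a function by at most $c_i$, then the function differs from its mean by more than $\eta$ with probability at most $2\exp(-2\eta^2/\sum c_i^2)$.
\item \emph{The Local Lemma} \cite[Chapter 5]{AS}: suppose that each of finitely many events has probability at most $q$ and shares variables with at most $d$ of the events, itself included. If $3qd\le1$, then some outcome avoids all the events.
\end{itemize}

\begin{lem}\label{lll}
Let $u_1,u_2:Z\times\Lambda^G\to[-1,1]$ be locally constant and let $\eta>0$. For every finite $F\subset G$ of sufficiently large cardinality, there is a continuous equivariant map $r:\Omega\times Y\to\Lambda^G$ such that
$$
\bigl|(\Av_Fu_i)(\zeta,r(\zeta))-(\Av_F\bar u_i)(\zeta)\bigr|\le\eta\qquad(\zeta\in\Omega\times Y,\ i=1,2).
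$$
\end{lem}

\begin{proof}
By compactness, $u_1$ and $u_2$ depend on the labels only through a finite set $W\subset G$. Put $V=WF$. Fix $\zeta$, and for $z\in G$ let $\mathcal B_z$ be the set of $r\in\Lambda^G$ such that
$$
\bigl|(\Av_Fu_i)(z\zeta,zr)-(\Av_F\bar u_i)(z\zeta)\bigr|>\eta\quad\text{for some }i.
$$
This event depends on the labels in $Vz$. There are at most $|W||F|$ of them, and each influences at most $|W|$ terms of the average. Therefore
$$
\mathbb P(\mathcal B_z)\le q:=4\exp\Bigl(-\frac{\eta^2|F|}{2|W|^3}\Bigr).
$$
The set $Vz$ meets $Vz'$ for at most $|V|^2$ sites $z'$. We take $|F|$ so large that $3\sqrt q\,|V|^2\le1$.

Choose $n$ with $VV^{-1}\subset K_n$. The $K_n$-components of $\{s_n=0\}$ and of $\{s_n=1\}$ are finite, and every $Vz$ meets at most one component of each kind. We assign the labels in two rounds.

Let $C$ be a component of $\{s_n=0\}$. For each of the finitely many $z$ with $Vz\cap C\ne\emptyset$, consider the event
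$$
\mathbb P\bigl(\mathcal B_z\bigm| r|_C\bigr)>\sqrt q.
$$
It depends on the labels in $Vz\cap C$, and by Markov's inequality it has probability at most $\sqrt q$. The Local Lemma gives a labeling of $C$ avoiding all these events. We take the lexicographically first one, using a fixed order on $\Lambda$ and the order which $\omega$ induces on $C$. After this is done for all such $C$, every $\mathcal B_z$ has conditional probability at most $\sqrt q<1$. In particular, those $\mathcal B_z$ for which $Vz\subset\{s_n=0\}$ are already avoided.

Now let $C$ be a component of $\{s_n=1\}$. Given the labels of the first round, the events $\mathcal B_z$ with $Vz\cap C\ne\emptyset$ depend only on the labels in $Vz\cap C$. The Local Lemma applies again, and we take the first labeling of $C$ which avoids them. This defines $r(\zeta)$, and it lies in no $\mathcal B_z$.

The rule commutes with the shift. The label of a given site is determined by finitely many finite components, by the orders on them, and by finitely many events $\mathcal B_z$. All these data are locally constant on $\Omega\times Y$, so $r$ is continuous.
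\end{proof}

\section{Existence of corrections}\label{s4}

In this section we prove Theorem \ref{corr}. We will write new blocks above a given point $y$ so that the pair has prescribed joint statistics, as is done in the relative theorem of \cite{W1} and in the lifting lemma for generic points of \cite{CDS}. Here the blocks and their positions are random. The tiles come from the familiar min-wise hashing rule \cite{Br}.

\begin{proof}[Proof of Theorem \ref{corr}]
Notice that the marginal of $\lambda$ on $Y$ is $\nu$. Given a clopen partition of $Z$, replace $f$ on each atom meeting $\Omega\times Y$ by its supremum there, and put $0$ on the other atoms. Along refining partitions with diameters tending to zero, these majorants decrease to $f$ on $\Omega\times Y$, so their integrals converge to that of $f$. We may therefore assume that $f$ is locally constant on all of $Z$ and, after rescaling, that $|f|\le1$.

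Choose $N$ so that $f$ depends on $\omega$ only through the first $N$ layers on $K=K_N$. Put $I=\int f\,d\lambda$ and fix $0<\eta<\min(\epsilon,1)/7$.

\smallskip
\emph{Step 1. Random tiles.} By amenability, there is a finite set $D\subset G$ with
$$
\Bigl|\bigcap_{k\in K^2}Dk\Bigr|>(1-\eta)|DK^2|.
$$
Give the sites independent \emph{priorities}, uniformly distributed in a finite ordered set $\Lambda_1$. We take $\Lambda_1$ so large that the priorities in $DK^2$ are distinct with probability above $1-\eta$.

The \emph{leader} $\ell(z)$ of a site $z$ is the point of $Dz$ with strictly highest priority; it is undefined if there is no such point. We call $z$ \emph{inner} if $\ell$ is defined and constant on $Kz$, and \emph{deep} if it is defined and constant on $K^2z$. If $z$ is deep, then all sites in $Kz$ are inner and have the same leader. The sites with leader $c$ lie in $D^{-1}c$.

The site $e$ is deep whenever the priorities in $DK^2$ are distinct and the highest one falls in the above intersection. Hence the numbers $\pi_d=\mathbb P(e\text{ is deep and }\ell(e)=d)$ satisfy
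\begin{equation}\label{deep}
1-2\eta\le\sum_{d\in D}\pi_d\le1.
\end{equation}
Below, $d$ ranges only over those elements for which $\pi_d>0$. For them $Kd^{-1}\subset D^{-1}$.

\smallskip
\emph{Step 2. Random blocks.} By a \emph{block} we mean the contents of the first $N$ layers on $D^{-1}$, and we write $[\omega]$ for the block of $\omega$. Let $\kappa^0_y$ be the conditional distribution of $[\omega]$ given $y$, under $\lambda$. Choose probability vectors $\kappa_y$ with rational entries, locally constant in $y$, such that $\int\|\kappa_y-\kappa^0_y\|_1\,d\nu<\eta$.

Since $Kd^{-1}\subset D^{-1}$, we can write $f(d^{-1}\zeta)=f_d([\omega],y)$. Put
$$
b_d(y)=\sum_w\kappa_{dy}(w)f_d(w,dy),
$$
the sum being over all blocks. The function $b_d$ is locally constant, $|b_d|\le1$, and the invariance of $\nu$ and $\lambda$ gives
\begin{equation}\label{bd}
\int b_d\,d\nu\le\int f\circ d^{-1}\,d\lambda+\eta=I+\eta.
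\end{equation}

\smallskip
\emph{Step 3. Where to rewrite.} Let $\mathcal P$ be the convex set of locally constant functions $p:Z\to[0,1]$ with $\int p\,d\lambda<\eta$. The tile with leader $c$ is going to be rewritten with probability $p(c\zeta)$. With this in mind, we define
$$
g_p(\zeta)=\sum_d\pi_d\bigl((1-p(d\zeta))f(\zeta)+p(d\zeta)\,b_d(y)\bigr).
$$
We claim that there is a single $p\in\mathcal P$ such that
\begin{equation}\label{mm}
\int g_p\,d\rho<I+4\eta\quad\text{for every $H$-invariant probability $\rho$ on }Z.
\end{equation}

First fix one such $\rho$. Both parts of its Lebesgue decomposition with respect to $\lambda$ are $H$-invariant. Since $\lambda$ is $H$-ergodic, we get $\rho=t\lambda+\sigma$, where $t\in[0,1]$ and $\sigma\perp\lambda$. Since $H$ is uniquely ergodic on $Y$, the marginal of $\sigma$ on $Y$ is $(1-t)\nu$.

Given $\delta>0$, choose a clopen set $E\subset Z$ with $\lambda(E)<\delta$ and $\sigma(Z\setminus E)<\delta$. Let $p$ be the indicator of $DE$. Each function $p\circ d$ equals $1$ on $E$ and has $\lambda$-integral at most $|D|\delta$. Thus $p\in\mathcal P$ for small $\delta$, and as $\delta\to0$,
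$$
\int g_p\,d\rho\longrightarrow\sum_d\pi_d\Bigl(tI+(1-t)\int b_d\,d\nu\Bigr)\le I+3\eta,
$$
by \eqref{deep} and \eqref{bd}.

The $H$-invariant probability measures on $Z$ form a compact convex set. The integral $\int g_p\,d\rho$ is affine in each of $p$ and $\rho$, and continuous in $\rho$. So the minimax theorem \cite{Fa} gives
$$
\inf_{p\in\mathcal P}\max_\rho\int g_p\,d\rho=\max_\rho\inf_{p\in\mathcal P}\int g_p\,d\rho\le I+3\eta,
$$
which proves \eqref{mm}. After a small uniform perturbation, $p$ takes rational values.

\smallskip
\emph{Step 4. The random correction.} Give each site $c$ two more labels, uniform in finite sets $\Lambda_2,\Lambda_3$, with all labels independent. The second label declares $c$ \emph{active} with probability $p(c\zeta)$. The third selects a block $w_c$ with distribution $\kappa_{cy}$. Only finitely many rational probabilities are involved, so this can be done by fixed locally constant rules.

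Let $\Lambda=\Lambda_1\times\Lambda_2\times\Lambda_3$ and choose $m>N$ with $KD^{-1}DK\subset K_m$. For $\zeta\in Z$ and $r\in\Lambda^G$, we obtain $\Theta(\zeta,r)$ from $\zeta$ by treating each site $z$ as follows:
\begin{itemize}
\item if $z$ is inner and its leader $c$ is active, the first $N$ layers at $z$ are replaced by $w_c(zc^{-1})$;
\item if $z$ is inner and its leader is not active, nothing is changed;
\item if $z$ is not inner, each of $s_1(z),\dots,s_N(z)$ is replaced by $s_m(z)$.
\end{itemize}
The map $\Theta:Z\times\Lambda^G\to Z$ is continuous and equivariant.

Let us check that $\Theta(\zeta,r)\in\Omega\times Y$ for all $\zeta\in\Omega\times Y$ and all $r$. Only condition (1) of Definition \ref{omega}, for $n\le N$, is in question. Suppose that the new $s_n$ is constant on an infinite $K_n$-path. Consecutive inner sites of the path have the same leader. Hence every run of inner sites lies in a set $D^{-1}c$ and is finite. It follows that the non-inner sites of the path form an infinite $K_m$-path. On this path $s_m$ is constant, which is impossible.

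\smallskip
\emph{Step 5. Removing the randomness.} Let $u_1=f\circ\Theta$. Let $u_2$ be the indicator of the event that $e$ is not deep or has an active leader. Both functions are locally constant. Condition on $e$ being deep with leader $d$. If $d$ is not active, then $u_1=f(\zeta)$. If $d$ is active, then $u_1=f_d(w_d,dy)$, whose mean is $b_d(y)$. Therefore
$$
\bar u_1\le g_p+2\eta,\qquad \bar u_2\le2\eta+\sum_d\pi_d\,p\circ d.
$$
By \eqref{mm} and Fact \ref{ox}, we have $\Av_F\bar u_1<I+6\eta$ on $Z$ for all sufficiently late members $F$ of a F\o lner sequence in $H$. Since $H$ is infinite, we can pick such an $F$ large enough for Lemma \ref{lll}. With the map $r$ provided by that lemma, put
$$
\Phi(\zeta)=\Theta(\zeta,r(\zeta)).
$$
By Step 4 this is a correction, and for every $\zeta\in\Omega\times Y$,
$$
(\Av_Ff)(\Phi\zeta)=(\Av_Fu_1)(\zeta,r(\zeta))<I+7\eta.
$$
Finally, $\Phi$ changes $\omega(e)$ only if $u_2(\zeta,r(\zeta))=1$. By the invariance of $\lambda$, the size of $\Phi$ is at most
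$$
\int(\Av_Fu_2)(\zeta,r(\zeta))\,d\lambda\le\int\bar u_2\,d\lambda+\eta\le4\eta.\qedhere
$$
\end{proof}

\section{Finite alphabets}

We turn to Theorem \ref{symb}, so in this section $Y$ is a point. Over a finite alphabet, the information erased by a correction has to be written down somewhere else. We will keep some blank sites for this purpose.

A partition or a set \emph{generates over} an invariant sigma-algebra $\F$ if its translates, together with $\F$, generate all measurable sets modulo null sets. We write $\Ent$ for Shannon entropy. We use two generator theorems.
\begin{itemize}
\item A free ergodic action of an amenable group with entropy less than $\log k$ has a generating partition with at most $k$ elements \cite{DP}.
\item Let a countably infinite group act ergodically, not necessarily freely, on a nonatomic standard probability space. If a partition of Shannon entropy less than $\log2$ generates over $\F$, then so does some single set \cite[Section 2]{Se}.
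\end{itemize}

\begin{lem}\label{store}
For every $\beta>0$ there is $\gamma>0$ with the following property. Let $\F$ be an invariant sigma-algebra in $X$ and let $R\in\F$ have measure at least $\beta$. If a finite partition $Q$ with $\Ent(Q)<\gamma$ generates over $\F$, then some set $B\subset R$ generates over $\F$.
\end{lem}

\begin{proof}
Call an injective map \emph{admissible} if its domain splits into countably many sets from $\F$, on each of which it agrees with an element of $G$. By ergodicity and the usual exhaustion argument, if $E,E'\in\F$ and $\mu(E)\le\mu(E')$, then there is an admissible map of $E$ into $E'$, modulo null sets.

Consequently, $X$ is covered by the images of $n\le1+1/\beta$ admissible maps $\theta_i:R\to X$. Also, for every $g\in G$, the restriction of $g$ to $R\cap g^{-1}R$ extends to an admissible bijection $\tilde g$ of $R$. The group $\Gamma$ generated by these bijections preserves $\F|_R$. Its orbits are the traces of the $G$-orbits on $R$, so it is ergodic for the normalized measure on $R$, and hence infinite.

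Let $Q'=\bigvee_i\theta_i^{-1}Q$. For $x\in R$ and $g\in G$ we have $gx=\theta_i(\tilde g_1x)$, where $i$ and $g_1\in G$ can be chosen as $\F$-measurable functions of $x$. Thus $Q'$ generates over $\F|_R$ under $\Gamma$. By concavity, its entropy for the normalized measure is at most $n\Ent(Q)/\beta$, which is less than $\log2$ if $\gamma$ is small.

We obtain a set $B\subset R$ which generates over $\F|_R$ under $\Gamma$. The $G$-invariant sigma-algebra generated by $B$ and $\F$ then contains all measurable subsets of $R$, and hence all those of $X$.
\end{proof}

Let $A=\{0,1,\dots,k\}$ and $A_\square=A\cup\{\square\}$. A \emph{filling} of $t\in A_\square^G$ is a point of $A^G$ obtained by replacing each $\square$ by $0$ or $1$. The filling which uses only zeros is denoted by $t^0$.

\begin{defn}
A \emph{scheme} consists of a measurable equivariant map $\iota:X\to\Omega$ and a continuous equivariant map $\tau:\Omega\to A_\square^G$, such that
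\begin{enumerate}
\item $\tau\circ\iota$ is injective on a set of full measure, and $\tau(\iota x)(e)=\square$ with positive probability;
\item there is a sliding block code which, for every $\omega\in\Omega$, sends all fillings of $\tau(\omega)$ to $\tau(\omega)$.
\end{enumerate}
The \emph{subshift} $\Sigma$ of the scheme is the closure of the set of all fillings of all points $\tau(\omega)$. Its \emph{coding} is the map $P(x)=\tau(\iota x)^0$.
\end{defn}

Notice that the coding takes values in $\Sigma$ and is injective on a set of full measure.

Inserting a new binary function in front of the sequence $(a_n)$ identifies $\Omega\times\{0,1\}^G$ with $\Omega$ as a topological $G$-space. So we may append the name of any finite partition to $\iota$. In particular, a scheme exists. Indeed, label a generating partition by symbols from $\{\square,2,\dots,k\}$, with $\square$ assigned to a cell of positive measure. Append its name to the map of Lemma \ref{embed}, and let $\tau$ read this name. The code in (2) replaces $0$ and $1$ by $\square$.

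\begin{lem}\label{step}
Let a scheme with subshift $\Sigma$ and coding $P$ be given. Let $H\in\HH$, let $f:A^G\to[-1,1]$ be locally constant, and let $\epsilon>0$. Then there are a scheme with subshift $\Sigma'\subset\Sigma$ and coding $P'$, and a finite set $F\subset H$, such that
$$
\mu\{x:P'(x)(e)\ne P(x)(e)\}<\epsilon
\quad\text{and}\quad
\Av_Ff\le\int f\circ P\,d\mu+\epsilon\ \text{ on }\Sigma'.
$$
\end{lem}

\begin{proof}
Let $f$ depend on a finite set of sites $L\ni e$. The law of $\tau\circ\iota$ is nonatomic. So we can find disjoint clopen sets $R_1,R_2\subset\{t:t(e)=\square\}$ of positive probability, whose union $R$ has probability less than $\epsilon/(4|L|)$. Put
$$
\tilde f(t)=f(t^0)+2\sum_{z\in L}\mathbf 1_R(zt).
$$
Apply Theorem \ref{corr} to $\tilde f\circ\tau$ and $\lambda=\iota_*\mu$. We get a correction $\Phi$, of size as small as we like, and a finite set $F\subset H$ with
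\begin{equation}\label{tf}
(\Av_F\tilde f)(\tau\Phi\omega)\le\int f\circ P\,d\mu+\epsilon\qquad(\omega\in\Omega).
\end{equation}

Let $\F$ be the sigma-algebra generated by $\tau\Phi\iota$, and let $X_i=\{x:\tau\Phi\iota x\in R_i\}\in\F$. Let $Q$ be the partition which records the symbol $(\tau\iota x)(e)$ where it differs from $(\tau\Phi\iota x)(e)$, and has one further cell for all other points. Then $Q$ generates over $\F$.

By Lemma \ref{stab}, as the size of $\Phi$ tends to zero, so do $\Ent(Q)$ and the probability of the above disagreement. At the same time, $\mu(X_i)$ tends to the original probability of $R_i$. So we can arrange that $\mu(X_2)>0$, that the disagreement probability plus $\mu(X_1)$ is less than $\epsilon$, and that Lemma \ref{store} gives a set $B\subset X_1$ generating over $\F$.

Let $\iota'$ be $\iota$ with the name of $B$ appended. For $(\omega,w)\in\Omega\times\{0,1\}^G$ put $t=\tau\Phi\omega$. We obtain $\tau'(\omega,w)$ from $t$ by treating each site $z$ with $t(z)=\square$ as follows: we write $w(z)$ if $zt\in R_1$, we keep $\square$ if $zt\in R_2$, and we write $0$ otherwise.

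Every filling $v$ of $\tau'(\omega,w)$ is a filling of $t$, so $\Sigma'\subset\Sigma$. The old code recovers $t$ from $v$. From $t$ we find the sites with $zt\in R_2$, and hence recover $\tau'(\omega,w)$. This gives (2). It also shows that $\tau'\iota'x$ determines $\tau\Phi\iota x$. As $B\subset X_1$, it determines the name of $B$ as well, which gives (1).

The codings differ at $e$ only on $X_1$ or where the above disagreement occurs. Finally, $v$ agrees with $t^0$ at all sites $z$ with $zt\notin R$. Thus $f(hv)\le\tilde f(ht)$ for all $h\in G$, and \eqref{tf} gives the required bound on $\Sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symb}]
Let $(H_j,f_j)$ run infinitely often through all pairs consisting of a member of $\HH$ and a locally constant function $A^G\to[-1,1]$ with rational values. Iterating Lemma \ref{step} with summable errors $\epsilon_j$, we get decreasing subshifts $\Sigma_j$ and codings $P_j$. The codings converge almost everywhere to a map $P$ with values in $\bigcap_j\Sigma_j$.

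Since $P_j$ is injective almost everywhere, there is a finite set $L_j\subset G$ such that $P_j(x)|_{L_j}$ determines each of $B_1,\dots,B_j$ up to measure $1/j$. We choose the later errors so that $|L_j|\sum_{i>j}\epsilon_i<1/j$. Then $P$ determines these sets up to measure $2/j$. Hence $P$ is an isomorphism onto $(A^G,P_*\mu)$.

Let $H\in\HH$ and let $\rho$ be an $H$-invariant probability measure on the support of $P_*\mu$. Integrating the bounds of Lemma \ref{step} and passing to the limit, we get $\int f\,d\rho\le\int f\circ P\,d\mu$ for all our functions $f$. So $\rho=P_*\mu$, and Fact \ref{ox} gives minimality.
\end{proof}

\section{Consequences and examples}

In the corollaries, all probability spaces are standard and nonatomic. The first one answers Question \ref{q1}.

\begin{cor}\label{comm}
Countably many commuting ergodic automorphisms have a common Cantor model in which each of them is strictly ergodic. Also, if $\Gamma$ is a countable amenable group of automorphisms commuting with an ergodic automorphism $T$, then $T$ has a strictly ergodic Cantor model on which $\Gamma$ acts by homeomorphisms.
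\end{cor}

\begin{proof}
In both cases the given maps, taken modulo null sets, generate a countable amenable group with an ergodic central element. The fixed set of any member of the group is invariant under that element. Hence the action is free, and Theorem \ref{main} applies.
\end{proof}

\begin{cor}
Every free ergodic action of $\Z^d$, or of any infinite virtually polycyclic group, has a model which is strictly ergodic for all its ergodic subgroups. Every mixing action of a countably infinite torsion-free amenable group has a model in which all elements other than $e$ are strictly ergodic. If the entropy is finite, these models can be taken to be subshifts.
\end{cor}

\begin{proof}
A virtually polycyclic group has only countably many subgroups, since they are all finitely generated. In the second case each $g\ne e$ is ergodic, so its fixed set is null, and we take the family of nontrivial cyclic subgroups.
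\end{proof}

According to \cite{W1}, diagrams of factor maps shaped like inverted trees have strictly ergodic models, whereas a diagram $X_1\leftarrow X\to X_2$ may have none. We obtain a class of diagrams of the latter shape for which a model exists.

\begin{cor}
Let $\Gamma_1,\Gamma_2,\dots$ be finite groups of automorphisms which commute with an ergodic automorphism $T$ of $X$ and together generate an amenable group. Then the diagram of all factor maps $X\to X/\Gamma_i$ has a strictly ergodic model. This holds, in particular, for any pair of two-to-one factor maps of an ergodic system.
\end{cor}

\begin{proof}
Take the model $\hat X$ from Corollary \ref{comm} and its topological quotients $\hat X/\Gamma_i$. In an ergodic two-to-one extension the two points of a fiber have equal conditional weights, so exchanging them is a measure-preserving involution commuting with $T$. Two involutions generate a quotient of the infinite dihedral group, which is amenable.
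\end{proof}

\begin{exam}
The family $\HH$ cannot be allowed to be uncountable. Let $G=\bigoplus_{\N}\Z/2\Z$ act by a nontrivial Bernoulli shift, so that every infinite subgroup is ergodic. In any model, cover the space by finitely many closed sets of measure less than one, and fix a point $x$. Color each $g\in G$ by a member of the cover containing $gx$. Hindman's theorem \cite{Hi}, in its finite unions form, gives an infinite subgroup $H$ whose nontrivial elements have one color. Averaging along $H$, we get an $H$-invariant measure carried by the corresponding closed set. So $H$ is not uniquely ergodic.
\end{exam}

\begin{exam}
Freeness cannot be dropped. Let $T$ be the shift on $\{0,1,2\}^\Z$ with the uniform product measure, and let $S$ exchange the symbols $1$ and $2$ at the coordinate zero. These maps generate the lamplighter group, which is amenable. In any model, the fixed set $C$ of $S$ is closed and has measure $1/3$. The sets $\bigcap_{|i|\le n}T^iC$ have positive measure, so $\bigcap_{i\in\Z}T^iC$ is nonempty. It carries a $T$-invariant measure which gives $C$ mass one. Thus $T$ is ergodic, but it is uniquely ergodic in no model of the group action.
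\end{exam}

We do not know whether $k+1$ can be replaced by $k$ in Theorem \ref{symb}, nor whether the amenability of $\Gamma$ is needed in Corollary \ref{comm}.

\end{document}
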